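\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Po{\operatorname{Po}}
\newcommand\wt{\operatorname{wt}}
\newcommand\ga{\alpha}
\newcommand\go{\omega}
\newcommand\mn{_{m,n}}
\newcommand\prodl{\prod_{\ell=0}^{b-1}}
\newcommand\RH{\mathsf{RH}}
\newcommand\FC{\mathsf{FC}}

\title{A cyclic approach to linear probing hashing with buckets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson and Viola found exact generating functions and limit laws for the
overflow, block lengths and search costs in linear probing with buckets of
size $b$. We give a short, self-contained proof of these results. A table is a
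cycle of clusters, and the number of tables does not depend on $b$. This
reduces the enumeration of clusters to the case $b=1$. The exact formulas then
follow by substitution, and all the limit laws from one statement about a
single block.
\end{abstract}

\maketitle

\section{Motivation}

In \emph{linear probing hashing}, $n$ keys are stored in $m$ buckets arranged
in a circle, each with room for $b$ keys. A key first tries its home bucket.
Whenever a key arrives at a full bucket, one key is sent on to the next bucket.
Under the \emph{first-come-first-served} (FCFS) rule this is the newcomer.
Under the \emph{Robin Hood} rule it is the key closest to its home, with ties
broken by a fixed order of the keys. The \emph{displacement} of a key is the
number of steps from its home to its final bucket.

The main result of Janson and Viola \cite{JV} is the distribution, for every
$b$, of five quantities: the overflow, the Robin Hood displacement, the block
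length, the cost of an unsuccessful search and the FCFS displacement. For each
they give an exact trivariate generating function, and a limit law, with
convergence of all moments, as $n/bm\to\ga\in(0,1)$. Their analysis culminates
in the FCFS displacement, whose distribution had not been known for general
$b$. Its probability generating function converges to
\begin{equation}\label{headline}
 \frac1\ga\int_0^\ga
 \frac{b(1-\beta)\prodl\bigl(1-\zeta_\ell(q;\beta)\bigr)}
      {(1-q)\prod_{\ell=1}^{b-1}\bigl(1-\zeta_\ell(1;\beta)\bigr)}\,d\beta,
\end{equation}
where the $\zeta_\ell$ are the values of the tree function defined in
\eqref{zeta}.

We prove all five pairs of theorems, and the general convergence theorem of
\cite{JV}, from three observations.
\begin{enumerate}
\item There are $m^n$ ways to hash $n$ keys, whatever $b$ is. Since a table is
a cycle of clusters, this count determines the generating function of
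clusters, and expresses it through the case $b=1$.
\item The overflow of a run of full buckets is its number of keys minus its
capacity. Marking it is therefore just a change of variables.
\item All five quantities can be read from one block, so one limit theorem
covers them.
\end{enumerate}
The work is done in Sections \ref{Scomb} and \ref{Sconv}, and the later
sections are substitutions. We do not repeat the corollaries in \cite{JV} that
evaluate particular moments and probabilities, or the additional formulas for
$b=1$ in \cite[Section 12.2]{JV}. Theorem numbers refer to the version of
\cite{JV} from October 2014.

\section{Some previous work}

The decomposition of a table into clusters is classical; see \cite{FPV,Knuth}
for $b=1$. For general $b$, the product formula \eqref{product} for clusters is
due to Blake and Konheim \cite{BK}. Viola \cite{Viola} analysed the overflow
and the Robin Hood rule, and the exact overflow formula was also found by
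Panholzer and by Seitz (see \cite[Section 8.1]{JV}).

The exact results in \cite{JV} take the product formula from \cite{BK}, and
continue with a $q$-calculus, a functional equation with boundary terms and a
partial differential equation. The limit laws are derived separately, using
the zeros of $\zeta^b-qe^{b\ga(\zeta-1)}$, a martingale and a Vandermonde
system. The shortest other derivation of the overflow formula that we know is
the kernel method of queueing theory, as presented in \cite[Section 2.1]{JL}.
It also works by locating these zeros. The proof below has no equation with
unknown boundary terms to solve, and never uses that the $\zeta_\ell$ are
zeros of anything.

Its ingredients have a long history. Counting on a circle is the device of
Knuth and of Pollak for $b=1$. The logarithmic identity \eqref{log} is an
instance of the formulas of Sparre Andersen and Spitzer
(\cite{Spitzer}, \cite[Section XII.7]{Feller}). Bizley \cite{Bizley} used the
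same kind of rotation argument for lattice paths, and Aval and Bergeron
\cite{AB} for rectangular parking functions. Formula \eqref{G} is a
Wiener--Hopf factorization. Janssen and van Leeuwaarden \cite{JL,JL2} pass
from products over zeros to Spitzer's series by analytic methods. We go in the
opposite direction, by comparing two bucket sizes; we have not seen the
formula of Blake and Konheim derived in this way. The truncation in
Lemma~\ref{Llocal} is a shortened form of the one in \cite[Lemma 7.2]{JV}, and
the reductions of the two displacements to the overflow and to unsuccessful
searches follow \cite{JV,Viola}. None of these results is assumed below.

\section{Some notation}

Let $X_i$ be the number of keys with home $i$, let $H_i$ be the number that try
bucket $i$, and let $Q_i$, the \emph{overflow}, be the number sent on from $i$.
Thus
\begin{equation}\label{rec}
 H_i=X_i+Q_{i-1},\qquad Q_i=\max(H_i-b,0),
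\end{equation}
and bucket $i$ is full when $H_i\ge b$. These numbers do not depend on the
rule, since an insertion sends one key on from each bucket between the new
key's home and the first non-full bucket.

In the \emph{exact model} the buckets form $\mathbb Z_m$, and $n\le bm$ keys
have independent uniform homes. Put $S_{i,k}=X_{i-k+1}+\dots+X_i$. Iterating
\eqref{rec} gives $Q_i\ge S_{i,k}-bk$ for all $k\ge0$, with equality for the
least $k$ such that $Q_{i-k}=0$. Such a $k<m$ exists, because nothing overflows
from the bucket where the last insertion ends. Hence
\begin{equation}\label{max}
 Q_i=\max_{k\ge0}\,(S_{i,k}-bk),\qquad H_i=b+\max_{k\ge1}\,(S_{i,k}-bk),
\end{equation}
where $k<m$ suffices in the first maximum and $k\le m$ in the second. In the
\emph{parking problem} the buckets $1,\dots,m$ form a line, $Q_0=0$, and $n$ is
arbitrary. Then \eqref{max} holds with $k\le i$.

In the \emph{infinite Poisson model} the $X_i$, $i\in\mathbb Z$, are
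independent $\Po(b\ga)$ variables, and, as in \cite{JV}, \eqref{max} is the
definition of $Q_i$ and $H_i$. By the law of large numbers the maxima exist
almost surely, and they satisfy \eqref{rec}. If $k$ is the largest maximizer
for $Q_i$, then bucket $i-k$ is not full. The same law excludes an infinite run
of full buckets after a non-full one. So there are non-full buckets arbitrarily
far in both directions. Subscripts $m,n$ and $\ga$ indicate the model.

The \emph{tree function} $T(z)=\sum_{k\ge1}k^{k-1}z^k/k!$ is the power series
solution of $T=ze^T$. It converges absolutely for $|z|\le1/e$, and it satisfies
$T(\ga e^{-\ga})=\ga$ for $0\le\ga\le1$ and $zT'=T/(1-T)$; see
\cite[Section II.5]{FS}. Let $\go=e^{2\pi i/b}$. For $0<\ga<1$ and
$|q|\le R:=(e^{\ga-1}/\ga)^b$, where $R>1$, put
\begin{equation}\label{zeta}
 \zeta_\ell(q)=\zeta_\ell(q;\ga)=T\bigl(\go^\ell\ga e^{-\ga}q^{1/b}\bigr)/\ga,
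 \qquad \zeta_\ell=\zeta_\ell(1).
\end{equation}
Products over $\ell=0,\dots,b-1$ do not depend on the choice of $q^{1/b}$. We
have $\zeta_0=1$ and $\zeta_0'(1)=1/(b(1-\ga))$.

We write $\psi_P(q)=\E q^{P_\ga}$. Formulas for these functions are stated for
$|q|\le1$, with removable singularities filled in, and extend by analytic
continuation. We say that $P\mn\to P_\ga$ \emph{strongly} if, for some
$\delta>0$,
\begin{equation}\label{strong}
 \sum_{j\ge0}(1+\delta)^j\,\bigl|\Pr(P\mn=j)-\Pr(P_\ga=j)\bigr|\to0
\end{equation}
as $m,n\to\infty$ with $n/bm\to\ga$. All our limit laws have exponential tails.
Thus \eqref{strong} gives convergence in distribution, convergence of all
moments, and uniform convergence of the probability generating functions on a
disc $|q|\le1+\delta$.

\section{Combinatorial characterization by cycles of clusters}\label{Scomb}

A \emph{word} $x=x_1\cdots x_k$ lists the values of $X_i$ on $k$ consecutive
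buckets. It has length $|x|=k$, sum $s(x)$ and weight
\[
 \wt(x)=\prod_{i=1}^k w^b\frac{(bz)^{x_i}}{x_i!}.
\]
Weights multiply under concatenation. Summing them is the same as counting
assignments of $n$ keys to $m$ homes with weight $w^{bm}(bz)^n/n!$. (In
\cite{JV} our generating functions are therefore written with first argument
$bz$.) We use three substitutions:
\begin{itemize}
\item $w\mapsto wq^{1/b}$ multiplies $\wt(x)$ by $q^{|x|}$;
\item $(z,w)\mapsto(qz,w/q)$ multiplies $\wt(x)$ by $q^{s(x)-b|x|}$;
\item $(z,w)=(\ga,e^{-\ga})$ turns $\wt(x)$ into the Poisson probability
$\pi(x)=\Pr_\ga(X_1\cdots X_k=x)$.
\end{itemize}

Call $x$ \emph{saturated} if $x_1+\dots+x_j\ge bj$ for all $j\le|x|$; this
includes the empty word. Call it a \emph{cluster} if the inequality holds for
$j<|x|$ and fails for $j=|x|$. Suppose that no overflow enters the first bucket
of $x$. By \eqref{rec}, $x$ is saturated exactly when all its buckets are full,
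and then its overflow is $s(x)-b|x|$. It is a cluster exactly when only its
last bucket is non-full, and then that bucket holds $y(x)=s(x)-b|x|+b$ keys.
Define the formal series
\[
 N(z,w)=\sum_{c\text{ cluster}}\wt(c),\qquad \Phi=1-N,\qquad
 G(z,w)=\sum_{x\text{ saturated}}\wt(x).
\]

Cutting a table after every non-full bucket divides it into \emph{blocks}, and
the word of each block is a cluster. The \emph{pointed cluster} of the table is
the pair $(c,r)$, where $c$ is the word of the block containing bucket $0$, and
$r\in\{0,\dots,|c|-1\}$ is the number of steps from bucket $0$ to the last
bucket of that block.

\begin{lemma}\label{Lcycle}
For every function $f$ of the pointed cluster,
\begin{equation}\label{cycle}
 \sum_{m\ge1}\sum_{n<bm}(\E\mn f)\;w^{bm}\frac{(bmz)^n}{n!}
 =\frac1{\Phi(z,w)}\sum_{(c,r)}f(c,r)\wt(c).
\end{equation}
\end{lemma}

\begin{proof}
If $n<bm$, some bucket is not full. Going once round the circle, we read the
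pointed cluster and then a possibly empty sequence of clusters. Conversely, lay
out any such data on a circle. No key can be the first to leave its cluster,
since the cluster's own keys do not fill its last bucket. So $n<bm$, and the
given clusters are the blocks. This bijection preserves weights, and sequences
of clusters have total weight $1/(1-N)$.
\end{proof}

\begin{theorem}\label{Tproduct}
We have
\begin{align}
 \Phi(z,w)&=\prodl\Bigl(1-\frac{T(\go^\ell zw)}{z}\Bigr),\label{product}\\
 G(z,w)&=\frac{\Phi(z,w)}{1-w^be^{bz}}.\label{G}
\end{align}
\end{theorem}

\begin{proof}
Take $f=1$ in \eqref{cycle}. The sum on the right becomes
$\frac wb\partial_wN$, so the right side is $-\frac wb\partial_w\log\Phi$.
Integrating, and showing the bucket size as a subscript, we get
\begin{equation}\label{log}
 \log\Phi_b(z,w)=-b\sum_{\substack{M\ge1\\ b\mid M}}a_M(z)\frac{w^M}{M},
 \qquad a_M(z)=\sum_{n<M}\frac{(Mz)^n}{n!}.
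\end{equation}
The polynomials $a_M$ do not depend on $b$. Since $\sum_\ell\go^{\ell M}$
equals $b$ when $b\mid M$ and $0$ otherwise, it follows that
\[
 \Phi_b(z,w)=\prodl\Phi_1(z,\go^\ell w).
\]
For $b=1$, a cluster with first letter $j$ continues with exactly $j$ clusters.
Indeed, the walk with steps $x_i-1$ must get from $j-1$ to $-1$, and it descends
only one level at a time. Thus $N_1=we^{zN_1}$, that is, $zN_1=T(zw)$. This
proves \eqref{product}.

Every word is uniquely a sequence of clusters followed by a saturated word: cut
off initial clusters for as long as possible. All words together have weight
$1/(1-w^be^{bz})$, so this equals $G/\Phi$.
\end{proof}

By \eqref{product}, the series $N$ converges absolutely when $|zw|\le1/e$.
Applying all three substitutions, in the form
$t^bN(t\ga,e^{-\ga}q^{1/b}/t)$, gives the following. The case $t=0$ holds by
continuity.

\begin{corollary}
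For $|q|\le R$ and $t\in\mathbb C$,
\begin{equation}\label{joint}
 \sum_{c}\pi(c)\,q^{|c|}\,t^{y(c)}=t^b-\prodl\bigl(t-\zeta_\ell(q)\bigr).
\end{equation}
\end{corollary}

\section{Convergence to the infinite table}\label{Sconv}

Let $E(x)$ be the event that bucket $0$ is not full and $X_1\cdots X_{|x|}=x$.
Put $\tau=\Pr_\ga(H_0<b)$. In the Poisson model $H_0$ depends only on the $X_i$
with $i\le0$, so
\begin{equation}\label{renew}
 {\Pr}_\ga(E(x))=\tau\,\pi(x).
\end{equation}
Let $\hat B$ be the length of the block containing bucket $0$. Fix
$\ga_1\in(\ga,1)$ and put $\rho=(\ga_1e^{1-\ga_1})^b<1$.

\begin{lemma}\label{Llocal}
In the Poisson model, and in the exact model with $n\le\ga_1bm$,
\begin{equation}\label{tail}
 \Pr(\hat B=k)\le k\rho^{k-1}.
\end{equation}
For every word $x$, $\Pr\mn(E(x))\to\tau\pi(x)$ as $m,n\to\infty$ with
$n/bm\to\ga$.
\end{lemma}

\begin{proof}
The sum $S_{i,k}$ is Poisson, or binomial if $k\le m$ in the exact model, with
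mean at most $\ga_1bk$. Hence $\E t^{S_{i,k}}\le e^{\ga_1bk(t-1)}$ for
$t\ge1$. Markov's inequality with $t=1/\ga_1$ gives
$\Pr(S_{i,k}\ge bk)\le\rho^k$. A block of length $k$ containing $0$ has $k$
possible positions, and at least $b(k-1)$ keys have their homes in its first
$k-1$ buckets. This proves \eqref{tail}.

By \eqref{max}, bucket $0$ is not full exactly when $S_{0,k}<bk$ for all
$k\ge1$, where $k\le m$ suffices in the exact model. Imposing this only for
$k\le L$ changes the probability of $E(x)$ by at most $\sum_{k>L}\rho^k$ in
either model. The modified event involves a fixed finite set of the $X_i$.
These converge to independent $\Po(b\ga)$ variables, because their joint
generating function is $\bigl(1+\sum_i(t_i-1)/m\bigr)^n$. Let $m\to\infty$ and
then $L\to\infty$.
\end{proof}

\begin{theorem}\label{Tblock}
In the Poisson model the pointed cluster equals $(c,r)$ with probability
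$\tau\pi(c)$, and
\begin{equation}\label{tau}
 \tau=\frac{b(1-\ga)}{\prod_{\ell=1}^{b-1}(1-\zeta_\ell)}.
\end{equation}
Let $P$ be a possibly randomized function of the pointed cluster, with integer
values and $0\le P\le b|c|$. Then $P\mn\to P_\ga$ strongly.
\end{theorem}

The constant $\tau$ is called $T_0(b\ga)$ in \cite{JV}.

\begin{proof}
The event that the pointed cluster is $(c,r)$ is a translate of $E(c)$, so the
first claim is \eqref{renew}. Summing over $(c,r)$ gives
$\tau\sum_c|c|\pi(c)=1$. Differentiating \eqref{joint} with $t=1$ at $q=1$
shows that this sum is $\zeta_0'(1)\prod_{\ell\ge1}(1-\zeta_\ell)$, which gives
\eqref{tau}.

The left side of \eqref{strong} is at most
\[
 \sum_{k\ge1}(1+\delta)^{bk}\sum_{(c,r):\,|c|=k}
 \bigl|{\Pr}\mn(c,r)-\tau\pi(c)\bigr|.
\]
Each inner sum has finitely many terms. By Lemma~\ref{Llocal} it tends to $0$
and is at most $2k\rho^{k-1}$. Choose $\delta$ with $(1+\delta)^b\rho<1$ and
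use dominated convergence.
\end{proof}

The lemma also gives the general convergence theorem of \cite{JV}, which we
shall not need later. Here $\ga=0$ is allowed; the proof of Lemma~\ref{Llocal}
is unchanged in that case.

\begin{theorem}[{\cite[Theorem 7.4]{JV}}]
Let $P$ be a non-negative integer-valued property whose law is determined by
the profile $(H_i)_{i\in\mathbb Z}$. Suppose that almost every profile in the
Poisson model has a finite window $|i|\le M$ that already determines this law.
Then $P\mn\to P_\ga$ in distribution as $n/bm\to\ga$.

Let $|q|\le1$, and let $p_m$ be the mean of $q^P$ for $m$ buckets and a
$\Po(b\ga m)$ number of keys, with any convention for overfull tables. Then
$p_m\to\psi_P(q)$. If $\sum_mp_my^m$ is analytic in a disc of radius greater
than $1$ except for a simple pole at $y=1$, its residue there is $-\psi_P(q)$.
\end{theorem}

\begin{proof}
Fix $M$, and read the word that starts after the last non-full bucket to the
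left of $-M$ and ends at $M$. It determines $H_{-M},\dots,H_M$. Each possible
value $x$ occurs on a translate of $E(x)$, so this word converges in
distribution by Lemma~\ref{Llocal}. Hence the profile converges in the product
topology. The conditional mean of $q^P$ is a bounded function of the profile,
and by assumption it is almost surely continuous. This proves the first claim.
The second follows because the Poisson number of keys, divided by $bm$, tends
to $\ga$ in probability. Finally, the coefficients of a function with the
stated pole tend to minus its residue.
\end{proof}

\section{The profile and overflow}

\subsection{Combinatorial approach}
Let $\Omega(z,w,q)$ be the sum of $\wt(x)q^{Q}$ over all words $x$, where $Q$
is the overflow from the last bucket in the parking problem.

\begin{theorem}[{\cite[Theorem 8.1]{JV}}]\label{Tomega}
\[
 \Omega(z,w,q)=\frac1{q^b-w^be^{bqz}}
 \prodl\frac{q-T(\go^\ell zw)/z}{1-T(\go^\ell zw)/z}.
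\]
\end{theorem}

\begin{proof}
A word is a sequence of clusters followed by a saturated word $x$, and its
overflow is $s(x)-b|x|$. So $\Omega=G(qz,w/q)/\Phi(z,w)$. Apply
Theorem~\ref{Tproduct}.
\end{proof}

\subsection{Probabilistic approach}

\begin{theorem}[{\cite[Theorem 8.3]{JV}}]\label{TQ}
The variables $Q_0$ and $H_0$ converge strongly, and
\[
 \psi_Q(q)=\tau\,\frac{\prodl(q-\zeta_\ell)}{q^b-e^{b\ga(q-1)}},\qquad
 \psi_H(q)=e^{b\ga(q-1)}\psi_Q(q).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{Tblock} applies, since $Q_0\le H_0\le s(c)<b|c|$. In the Poisson
model, the possibly empty run of full buckets ending at $0$ reads a given
saturated word $x$ with probability $\tau\pi(x)$, by \eqref{renew}. Then
$Q_0=s(x)-b|x|$. Hence $\psi_Q(q)=\tau G(q\ga,e^{-\ga}/q)$, an absolutely
convergent series for $0<|q|\le1$. Now use $(1-w^be^{bz})G=\Phi$ and
\eqref{product}. Finally, $H_0$ is the sum of the independent variables $X_0$
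and $Q_{-1}$.
\end{proof}

\section{Robin Hood displacement}

Consider a key with home $0$, and let $V$ be the number of keys with home $0$
that have priority over it. At bucket $0$ there are $C=Q_{-1}+V$ keys ahead of
it. Each bucket it passes keeps $b$ of these, and keys with later homes come
behind it. Its displacement is therefore $D^\RH=\lfloor C/b\rfloor$.

By \eqref{max} with $k<m$, the variable $Q_{-1}$ does not involve $X_0$ and
equals the parking overflow of the buckets $1,\dots,m-1$. As in \cite{JV}, we
use this description to define $C$ and $D^\RH$ also when $n>bm$.

The passage from $C$ to $D^\RH$ is made by the operator
\[
 (\mathcal Ff)(q)=\frac1b\sum_{u^b=q}f(u)\sum_{p=0}^{b-1}u^{-p}.
\]
It sends $q^k$ to $q^{\lfloor k/b\rfloor}$, because only the $p$ with
$b\mid k-p$ contributes.

\subsection{Combinatorial approach}
Let $\mathcal C(z,w,q)$ and $\mathcal D^\RH(z,w,q)$ count tables with a marked
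key whose home is $0$, with $q$ marking $C$ and $D^\RH$ respectively.

\begin{theorem}[{\cite[Theorem 9.1]{JV}}]
\[
 \mathcal C(z,w,q)=w^b\,\frac{e^{bz}-e^{bqz}}{1-q}\,\Omega(z,w,q),\qquad
 \mathcal D^\RH=\mathcal F\mathcal C .
\]
\end{theorem}

\begin{proof}
If $X_0=k$, the choices of the marked key give $V=0,\dots,k-1$. So bucket $0$
contributes $w^b\sum_k\frac{(bz)^k}{k!}\frac{1-q^k}{1-q}$, and the other
buckets contribute $\Omega$.
\end{proof}

\subsection{Probabilistic approach}
Choose one of the $n$ keys uniformly, and rotate the table so that its home is
$0$. The other $n-1$ keys form a random table with the same $Q_{-1}$. Given the
counts $X_i$ of that table, $V$ is uniform on $\{0,\dots,X_0\}$ by symmetry.
The same rule defines $V$, $C$ and $D^\RH$ in the Poisson model.

\begin{theorem}[{\cite[Theorem 9.3]{JV}}]
The variables $V$, $C$ and $D^\RH$ converge strongly, and
\[
 \psi_V(q)=\frac{1-e^{b\ga(q-1)}}{b\ga(1-q)},\qquad
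 \psi_C=\psi_Q\psi_V,\qquad \psi_{D^\RH}=\mathcal F\psi_C .
\]
\end{theorem}

\begin{proof}
All three are randomized functions of the pointed cluster of the table with
$n-1$ keys, and are at most $H_0$. So Theorem~\ref{Tblock} applies. The formula
for $\psi_V$ is the mean of $(1-q^{X_0+1})/((X_0+1)(1-q))$, and $V$ is
independent of $Q_{-1}$ in the Poisson model.
\end{proof}

\section{Block length}

\subsection{Combinatorial approach}
Let $\mathcal B(z,w,q)$ count tables in which bucket $0$ is not full, with $q$
marking the length of the block that ends there.

\begin{theorem}[{\cite[Theorem 10.1]{JV}}]
With $\Phi$ given by \eqref{product},
\[
 \mathcal B(z,w,q)=\frac{1-\Phi(z,wq^{1/b})}{\Phi(z,w)}.
\]
\end{theorem}

\begin{proof}
Take $f=q^{|c|}\mathbf 1\{r=0\}$ in \eqref{cycle}.
\end{proof}

\subsection{Probabilistic approach}
Let $B_\ga$ be the length of the first block of a Poisson table on
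$\{1,2,\dots\}$, and let $Y$ be the number of keys in its last bucket. For
$n<bm$, let $B\mn$ be the length of a block chosen uniformly among all blocks
of all tables. By rotation, this is $\hat B\mn$ conditioned on $H_0<b$. Put
$\tau\mn=\Pr\mn(H_0<b)$.

\begin{theorem}[{\cite[Theorems 10.4, 10.9, 10.11 and 10.12]{JV}}]
For $|q|\le R$ and $t\in\mathbb C$,
\[
 \E\bigl(q^{B_\ga}t^Y\bigr)=t^b-\prodl\bigl(t-\zeta_\ell(q)\bigr).
\]
Moreover,
\[
 \Pr(\hat B_\ga=k)=\tau k\Pr(B_\ga=k),\qquad
 \Pr(\hat B\mn=k)=\tau\mn k\Pr(B\mn=k).
\]
Thus $\E B_\ga=1/\tau$, $\E B\mn=1/\tau\mn$ and
$\psi_{\hat B}(q)=\tau q\psi_B'(q)$. Both $\hat B$ and $B$ converge strongly.
\end{theorem}

\begin{proof}
The first block reads $c$ with probability $\pi(c)$, so the first formula is
\eqref{joint}. In either model the probability of $(c,r)$ does not depend on
$r$, and $r=0$ means $H_0<b$. With Theorem~\ref{Tblock}, this gives the two
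size-biasing identities and the convergence of $\hat B$. Dividing by
$k\tau\mn$ gives the convergence of $B$, since $\tau\mn\to\tau>0$ by
Lemma~\ref{Llocal} for the empty word.
\end{proof}

\section{Unsuccessful search}

An unsuccessful search starting at bucket $0$ passes $U=r$ full buckets and
inspects $\tilde U=br+y(c)$ keys.

\subsection{Combinatorial approach}
Let $u\mn(q)=\E q^{U\mn}$ and
\[
 \mathcal U(z,w,q)=\sum_{m\ge1}\sum_{n<bm}u\mn(q)\,w^{bm}\frac{(bmz)^n}{n!}.
\]

\begin{theorem}[{\cite[Theorem 11.1]{JV}}]\label{TUexact}
With $\Phi$ given by \eqref{product},
\[
 \mathcal U(z,w,q)=\frac{\Phi(z,wq^{1/b})-\Phi(z,w)}{(1-q)\,\Phi(z,w)}.
\]
\end{theorem}

\begin{proof}
Take $f=q^r$ in \eqref{cycle}, and use $\sum_rq^r=(1-q^{|c|})/(1-q)$.
\end{proof}

\subsection{Probabilistic approach}

\begin{theorem}[{\cite[Theorems 11.2 and 11.6]{JV}}]\label{TU}
The variables $U$ and $\tilde U$ converge strongly, and
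\begin{align*}
 \psi_U(q)&=\frac{\tau}{1-q}\prodl\bigl(1-\zeta_\ell(q)\bigr),\\
 \psi_{\tilde U}(q)&=\frac{\tau}{1-q^b}
 \biggl(\prodl\bigl(q-\zeta_\ell(q^b)\bigr)-\prodl(q-\zeta_\ell)\biggr).
\end{align*}
\end{theorem}

\begin{proof}
Theorem~\ref{Tblock} gives the convergence and, after summing over $r$,
\[
 \psi_U(q)=\tau\sum_c\pi(c)\frac{1-q^{|c|}}{1-q},\qquad
 \psi_{\tilde U}(q)=\tau\sum_c\pi(c)\,q^{y(c)}\frac{1-q^{b|c|}}{1-q^b}.
\]
Both sums are evaluated by \eqref{joint}.
\end{proof}

\section{FCFS displacement}

Under FCFS a key never moves after its insertion. The key with $i$ predecessors
therefore has displacement distributed as $U_{m,i}$. For a uniformly chosen key
and $1\le n\le bm$, this gives
\begin{equation}\label{average}
 d\mn(q):=\E q^{D^\FC\mn}=\frac1n\sum_{i<n}u_{m,i}(q).
\end{equation}

\subsection{Combinatorial approach}
Tables with a marked key whose home is $0$, with $q$ marking its displacement,
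have the generating function
\[
 \mathcal D^\FC(z,w,q)=\sum_{m\ge1}\sum_{n=1}^{bm}
 nm^{n-1}d\mn(q)\,w^{bm}\frac{(bz)^n}{n!}.
\]

\begin{theorem}[{\cite[Theorem 12.1]{JV}}]
Up to terms $z^nw^{bm}$ with $n>bm$,
\[
 \mathcal D^\FC(z,w,q)=b\int_0^z\mathcal U\bigl(t,we^{z-t},q\bigr)\,dt .
\]
\end{theorem}

\begin{proof}
Expand the exponential and use
$\int_0^z\frac{t^i}{i!}\frac{(z-t)^j}{j!}\,dt=\frac{z^{i+j+1}}{(i+j+1)!}$. The
coefficient of $u_{m,i}(q)w^{bm}$ on the right is then
\[
 b\int_0^z\frac{(bmt)^i}{i!}e^{bm(z-t)}\,dt
 =\sum_{n>i}m^{n-1}\frac{(bz)^n}{n!}.
\]
Sum over $i$ and compare with \eqref{average}.
\end{proof}

\subsection{Probabilistic approach}
A typical key of the Poisson table is inserted when the load $\beta$ is uniform
on $(0,\ga)$. Accordingly, $D^\FC_\ga$ is defined in \cite{JV} by
\[
 \Pr(D^\FC_\ga=k)=\frac1\ga\int_0^\ga\Pr(U_\beta=k)\,d\beta .
\]

\begin{theorem}[{\cite[Theorem 12.7]{JV}}]
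The probability generating function of $D^\FC_\ga$ is \eqref{headline}, and
$D^\FC\mn\to D^\FC_\ga$ strongly.
\end{theorem}

\begin{proof}
The formula follows from Theorem~\ref{TU} and \eqref{tau}. By \eqref{average},
\[
 \Pr(D^\FC\mn=k)=\int_0^1\Pr\bigl(U_{m,\lfloor n\xi\rfloor}=k\bigr)\,d\xi .
\]
For each $\xi\in(0,1)$ the integrand tends to $\Pr(U_{\ga\xi}=k)$, by
Theorem~\ref{TU}. Since $U<\hat B$, \eqref{tail} bounds it by
$\sum_{j>k}j\rho^{j-1}$, uniformly in $\xi$, once $n\le\ga_1bm$. Dominated
convergence in $\xi$ and $k$ gives \eqref{strong} whenever $(1+\delta)\rho<1$.
\end{proof}

\end{document}
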